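\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\eps}{\varepsilon}
\newcommand{\prob}{\operatorname{Prob}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathrm L}
\newcommand{\1}{\mathbf 1}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Screening: arbitrary tails and fluctuations]{Screening in the
one-dimensional parabolic Anderson model: arbitrary tails and fluctuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u$ solve $\partial_tu=\kappa\Delta u+\xi u$ on $\Z$ with $u(0,\cdot)=1$,
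where the potential is i.i.d., finite and bounded above. Biskup and K\"onig
found the leading almost-sure term of $\log u(t,0)$ under regularity
assumptions on both tails of $\xi(0)$. We remove both assumptions. A single
explicit formula gives the decay rate for every non-degenerate law, with an
error bound that is optimal in this generality. For smooth upper tails we
also find the fluctuations. Their limiting distribution function is
$(\sum_k(-e^{-w})^k/k!^{\,\zeta})^2$, where $\zeta$ is the index of the
logarithmic lower tail, and they obey a law of the iterated logarithm whose
constants we identify for all lower tails.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Model and main aim}
A random walk on $\Z$ cannot go around a site of very negative potential.
Biskup and K\"onig \cite{BK2} showed that this \emph{screening effect} changes
the decay rate in the parabolic Anderson model when the lower tail of the
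potential is heavy enough. Their theorem gives the leading term, and it
requires both tails to be regular. Our aim is to find the rate without any
regularity, and then to describe the random corrections to it.

The model is the Cauchy problem
\begin{equation}\label{PAM}
\partial_tu(t,x)=\kappa\Delta u(t,x)+\xi(x)u(t,x),\qquad u(0,x)=1,
\qquad t>0,\ x\in\Z,
\end{equation}
where $\kappa>0$, $\Delta f(x)=f(x+1)+f(x-1)-2f(x)$, and the $\xi(x)$ are
i.i.d. We consider its bounded non-negative solution. As in \cite{BK2},
$\prob$ and $\langle\,\cdot\,\rangle$ refer to the potential.

The leading term for regular upper tails and a finite logarithmic moment was
found in \cite{BK1}. Fukushima \cite{F} derived bounds on the rate from a
regularly varying Lifshitz tail, assuming a stretched exponential moment for
the lower bound. For Poissonian obstacles, Sznitman \cite[Chapter~6]{S}
described $\log u$ by a random variational problem that weighs the cost of
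travel against a principal eigenvalue, and we adopt this point of view. Limit
laws are known for potentials unbounded above \cite{HMS,BKS} and for
obstacles with power-law gaps \cite{PS}. We know of no earlier result on
fluctuations in the screening regime.

\subsection{Our assumptions}
Put $V_x=-\xi(x)$ and $Y_x=\log(V_x\vee1)$. Throughout the paper,
\begin{equation}\label{standing}
V_0\text{ is almost surely finite and non-degenerate, and }
\operatorname{ess\,inf}V_0=0 .
\end{equation}
For potentials bounded above, the last condition is only a normalization.

The upper tail of $\xi(0)$ enters through
$H(z)=\log\langle e^{-zV_0}\rangle$ and
\begin{equation}\label{Wdef}
W(E)=2\sqrt\kappa\int_0^\infty\Bigl(-\frac{H(z)}z-E\Bigr)_+^{1/2}\,dz,
\qquad E>0 .
\end{equation}
Near zero, $W$ is continuous and strictly decreasing, and $W(0+)=\infty$; see
Subsection~\ref{aux}. The lower tail enters through
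\begin{equation}\label{Gdef}
G(s)=\begin{cases}-\log\langle e^{-Y_0/s}\rangle&\text{if }
\langle Y_0\rangle=\infty,\\ \mu/s&\text{if }\langle Y_0\rangle<\infty.
\end{cases}
\end{equation}
The first line is the function used in \cite{BK2}. In the second,
$\mu\in(0,\infty)$ is the Lyapunov exponent defined after \eqref{rho}. The
function $G$ decreases continuously and strictly to $0$. By Jensen's
inequality $sG(s)$ is non-decreasing, and it tends to infinity if
$\langle Y_0\rangle=\infty$.

Our first theorem needs only \eqref{standing}. For the fluctuations we use a
condition on $F(v)=\prob(V_0\le v)$ and $\varphi=-\log F$.

\smallskip\noindent\textbf{Assumption (D).}
\emph{The function $\varphi$ is continuously differentiable on some interval
$(0,v_0)$ and, as $v\downarrow0$, either}
\[
\text{(a)}\ \ -v\varphi'(v)\to\theta\in(0,\infty)\qquad\text{\emph{or}}\qquad
\text{(b)}\ \ -v\varphi'(v)/\varphi(v)\to p\in(0,\infty).
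\]
\emph{We put $\beta=2$ in case} (a) \emph{and $\beta=2/(1+2p)$ in case} (b).
\smallskip

Case (a) contains every law whose density is continuous and positive on some
$[0,v_0)$. Case (b) contains the tails $F(v)=\exp(-v^{-p})$. Thus every
$\gamma$-class of \cite{BK2} is represented, with $\gamma=0$ in (a) and
$\gamma=p/(1+p)$ in (b).

\subsection{Main results}
For large $t$, define $\ell_t$ and $E_t$ by
\begin{equation}\label{Et}
W(E_t)=\ell_t=-\log G(t).
\end{equation}
Then $\ell_t\to\infty$ and $E_t\to0$.

\begin{theorem}\label{T1}
For every law satisfying \eqref{standing}, almost surely as $t\to\infty$,
\begin{equation}\label{main}
\log u(t,0)=-tE_t\Bigl(1+O\bigl(\sqrt{E_t}\,\log(1/E_t)\bigr)\Bigr).
\end{equation}
\end{theorem}

Theorem~1.1 of \cite{BK2} has two hypotheses. Assumption~(G) concerns the
lower tail. Assumption~(H) asks for $A>0$, $\gamma\in[0,1)$ and a positive
increasing $\alpha_t$ such that
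$\alpha_t^3t^{-1}H(ty/\alpha_t)\to-Ay^\gamma$ for all $y>0$. We recover that
theorem without (G).

\begin{cor}\label{C}
Suppose that \eqref{standing} and \textup{(H)} hold, and let $b_t$ solve
$b_t/\alpha_{b_t}^2=\ell_t$. Then, almost surely,
\[
\lim_{t\to\infty}\frac{\alpha_{b_t}^2}t\log u(t,0)=-\widetilde\chi,\qquad
\widetilde\chi=\biggl(\sqrt\kappa\int_\R\Bigl(\frac A{1+y^2}\Bigr)^{\frac1{1-\gamma}}
dy\biggr)^{\frac{2(1-\gamma)}{1+\gamma}} .
\]
\end{cor}

To center the fluctuations we need the integrated density of states $n(E)$ of
$-\kappa\Delta+V$, and its inverse
$\Lambda(\ell)=\inf\{E\colon n(E)\ge e^{-\ell}\}$. Put
\begin{equation}\label{scales}
a_t=\frac{\beta E_t}{\ell_t},\quad s_t=ta_t,\quad r_t=\frac1{G(s_t)},\quad
E_t^*=\Lambda(\log r_t),\quad Z_t=\frac{\log u(t,0)+tE_t^*}{s_t}.
\end{equation}
Of these quantities only $Z_t$ is random.

\begin{theorem}\label{T2}
Suppose that \textup{(D)} holds and that $G$ is regularly varying with index
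$-\zeta\in[-1,0]$. Then, for all $w\in\R$,
\[
\lim_{t\to\infty}\prob(Z_t\le w)=
\begin{cases}
\Bigl(\sum_{k\ge0}(-e^{-w})^k/(k!)^\zeta\Bigr)^2&\text{if }\zeta\in(0,1],\\[1mm]
(1+e^{-w})^{-2}&\text{if }\zeta=0.
\end{cases}
\]
\end{theorem}

For $\zeta=1$, which includes all laws with $\langle Y_0\rangle<\infty$, the
limit is a Gumbel law. The almost-sure fluctuations need no condition on the
lower tail. For large $k\in\N$ let $\varsigma_k=G^{-1}(e^{-k})$ and
$h_k=e^k\prob(Y_0>\varsigma_k)$, and put
\begin{equation}\label{sigma}
\sigma=\inf\Bigl\{b>0\colon\sum_kk^{-2b}h_k^2<\infty\Bigr\}.
\end{equation}

\begin{theorem}\label{T3}
Suppose that \textup{(D)} holds, or that $0$ is an isolated point of the
support of $V_0$, in which case put $\beta=2$. Then, almost surely,
\[
\limsup_{t\to\infty}\frac{Z_t}{\log\ell_t}=1,\qquad
\liminf_{t\to\infty}\frac{Z_t}{\log\ell_t}=-\sigma .
\]
\end{theorem}

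\begin{remark}
The $h_k$ are bounded by \eqref{Supper}, so $\sigma\in[0,\frac12]$. If
$\langle Y_0\rangle<\infty$, they are summable and $\sigma=0$. If $G$ is
regularly varying with $\zeta<1$, then
$\prob(Y_0>s)\sim G(s)/\Gamma(1-\zeta)$ \cite[Corollary~8.1.7]{BGT}, so
$\sigma=\frac12$. An example is $\prob(V_0>v)=(1+\log(1+v))^{-\zeta}$ with
$0<\zeta<1$. Here $E_t\sim4\kappa\pi^2(\log\log t)^2/(\zeta\log t)^2$, and
the fluctuations have order $t(\log\log t)^2/(\log t)^3$.
\end{remark}

\begin{remark}
When $0$ is isolated, $s_t\log\ell_t$ has the order
$tE_t^{3/2}\log(1/E_t)$ of the error in \eqref{main}. The proof of
Theorem~\ref{T3} also gives $\prob(Z_t>\eps\log\ell_t)\to0$ for all $\eps>0$.
Hence no deterministic centering turns the $O$ in \eqref{main} into $o$. For
particular laws more can be true. Theorem~\ref{T3} under (D) is one instance.
Another is the second-order term for the almost bounded class in \cite{HKM},
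which \eqref{main} does not contain.
\end{remark}

\begin{remark}
Theorem~\ref{T1} rests on a Lifshitz-tail estimate for arbitrary laws,
Proposition~\ref{P1}. The form of \eqref{Wdef} is not new: it is the WKB
exponent of the differential equation that governs continuum operators with
L\'evy noise, see Kotani \cite{Ko} and \cite{GTT}. For lattice results see
\cite{LN,SB,BBW}. The Riccati variable that we use is also classical
\cite{FL}. For white noise it yields Gumbel fluctuations of the ground state
\cite{McK} and sharp tail estimates \cite{KKY}. What we add is a two-sided
bound with an error term that holds without any regularity.
\end{remark}

Section~\ref{S2} sets up notation and explains the results informally.
Theorem~\ref{T1} is proved in Section~\ref{S3}, and Theorems~\ref{T2}
and~\ref{T3} in Section~\ref{S4}. Each of these two sections starts from a
proposition about $n$. Both propositions are proved in Section~\ref{S5}.

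\section{Definitions and heuristics}\label{S2}

\subsection{Auxiliary objects}\label{aux}
Constants $c,C\in(0,\infty)$ may depend on $\kappa$ and the law of $V_0$, and
may change from line to line. Intervals of sites are subsets of $\Z$, and
$Q_x=[-x,x]$. We often use Harris' inequality: bounded increasing functions
of the independent variables $V_x$ are non-negatively correlated.

\subsubsection{The function $W$}
By strict convexity of $H$, the function $-H(z)/z$ decreases continuously and
strictly from $\langle V_0\rangle\in(0,\infty]$ to $0$. Let $z(v)$ be its
inverse, with $z(v)=0$ for $v\ge\langle V_0\rangle$. For $v>0$,
\begin{equation}\label{tilt}
\langle e^{z(v)(v-V_0)}\rangle=1,\qquad
\langle e^{z'(v-V_0)}\rangle\ge1\quad\text{for all }z'\ge z(v).
\end{equation}
The function $\Psi(v)=vz(v)=-H(z(v))$ is non-increasing, and $\Psi\ge c$ near
zero. By Fubini's theorem,
\begin{equation}\label{Wz}
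W(E)=\sqrt\kappa\int_\R z(E+y^2)\,dy
=\sqrt{\frac\kappa E}\int_\R\frac{\Psi(E(1+y^2))}{1+y^2}\,dy .
\end{equation}
This gives the properties stated after \eqref{Wdef}, and also
$cE^{-1/2}\le W(E)\le C\Psi(E)E^{-1/2}$ for small $E$. Moreover,
\begin{equation}\label{slope}
W(E')-W(E)\ge\tfrac\pi2\sqrt\kappa\,\Psi(E)\,(E-E')E^{-3/2},\qquad0<E'<E .
\end{equation}
Indeed, $W(E)=\sqrt\kappa\int\Psi k_E$, where
$k_E(v)=\1\{v>E\}/(v\sqrt{v-E})$ has integral $\pi/\sqrt E$, and
$(\Psi-\Psi(E))(k_{E'}-k_E)\ge0$ pointwise. This argument uses only that
$\Psi$ is non-negative and non-increasing.

\subsubsection{Feynman--Kac formula, crossing costs}
Let $X$ be the walk with generator $\kappa\Delta$, and $\tau_x$ its hitting
time of $x$. Then $u(t,0)=\E_0\exp(-\int_0^tV_{X(s)}ds)$. The cost of
reaching $x$ is
\[
S(x)=-\log\E_0\exp\Bigl(-\int_0^{\tau_x}V_{X(s)}\,ds\Bigr).
\]
It is increasing in $V$. For $x>0$ we have $S(x)=\rho_0+\dots+\rho_{x-1}$,
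where $\rho_y$ is the cost of reaching $y+1$ from $y$. Conditioning on the
first jump gives $e^{\rho_y}=2+V_y/\kappa-e^{-\rho_{y-1}}$, so
\begin{equation}\label{rho}
\log(1+V_y/\kappa)\le\rho_y\le\log(2+V_y/\kappa),\qquad|\rho_y-Y_y|\le C .
\end{equation}
The sequence $(\rho_y)$ is stationary and ergodic, and we put
$\mu=\langle\rho_0\rangle$. The case $x<0$ follows by reflection. For an
interval $I\ni0$ let $S(I)=\max_{x\in I}S(x)$.

\subsubsection{Dirichlet eigenvalues}
Let $\HH_I$ be the restriction of $-\kappa\Delta+V$ to a finite interval $I$,
with zero boundary conditions. Its smallest eigenvalue $\lambda(I)$ is
positive, increasing in $V$ and decreasing in $I$. The \emph{ground state} is
the corresponding positive $\ell^2$-normalized eigenvector, extended by zero.
By definition, $n(E)$ is the almost-sure limit of $1/L$ times the number of
eigenvalues of $\HH_{[1,L]}$ that are at most $E$. This number is additive
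over adjacent intervals up to a bounded error, and the eigenvalues are
simple. So $n$ is continuous, and $n(\Lambda(\ell))=e^{-\ell}$.

\subsection{Heuristic explanation}
A walk that explores $I$ pays $S(I)$ for the journey and $t\lambda(I)$ for
staying there. We therefore expect
$-\log u(t,0)\approx\min_I\{S(I)+t\lambda(I)\}$. A budget $s$ takes the walk
to distance about $1/G(s)$, and the best eigenvalue $E$ within that distance
satisfies $n(E)\approx G(s)$. With $s\approx t$, this is the balance found in
\cite{BK2}.

To compute $n$, take $\kappa=1$. The logarithmic derivative $y$ of a solution
at energy $E$ changes by about $V_x-(E+y^2)$ per site. An eigenvalue below
$E$ forces $y$ to pass downwards through zero, against its drift. By
\eqref{tilt}, a descent by $dy$ has probability about $e^{-z(E+y^2)dy}$.
Hence $n(E)\approx e^{-W(E)}$, which leads to \eqref{Et}.

For smooth tails, the best eigenvalues within distance $r_t$ form a Poisson
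process with spacings of order $a_t$. Over that distance $S/s_t$ is close to
a $\zeta$-stable subordinator $\mathcal S$. Given $\mathcal S$, the number of
wells on one side of the origin that would produce $Z_t>w$ is Poisson with
mean $e^{-w}\int_0^\infty e^{-\mathcal S(v)}dv$. This explains
Theorem~\ref{T2}. One exceptional well suffices to make $Z_t$ large, whereas
small values need a barrier on each side. This is the reason for the square
in \eqref{sigma}.

\section{Proof of Theorem~\ref{T1}}\label{S3}

\subsection{The upper and the lower bound}
Write $\omega(E)=E^{3/2}\log(1/E)$. The main input is the following estimate.

\begin{proposition}\label{P1}
Under \eqref{standing} there is $K<\infty$ such that, for all small $E$,
\[
W(E+K\omega(E))\le-\log n(E)\le W(E-K\omega(E)).
\]
\end{proposition}

We combine it with two almost-sure estimates.

\begin{lemma}\label{LS}
Fix $b>\sigma$. Almost surely, for all large $s$ and with $r=1/G(s)$:
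\begin{enumerate}
\item[(i)] $S(x)>s$ whenever $|x|\ge Cr\log\log r$;
\item[(ii)] $S(x)\wedge S(-x)\le C_bs$ whenever $0\le x\le r(\log r)^{-b}$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{LE}
Fix $\eps>0$. Almost surely, for all large $x$,
\begin{align*}
\lambda(Q_x)&\ge\Lambda(\log x+(1+\eps)\log\log x),\\
\lambda([0,x))\vee\lambda((-x,0])&\le\Lambda(\log x-\eps\log\log x)+C/x .
\end{align*}
\end{lemma}

We also need a lower bound on $u$. Its proof uses the classical fact that
birth-and-death passage times are sums of independent exponential variables
\cite{KM}.

\begin{lemma}\label{Llow}
For all $x\ge1$ and $t>0$,
$u(t,0)\ge(x+1)^{-1}\exp\{-S(x)-t\lambda([0,x))\}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{T1}]
Proposition~\ref{P1} gives $\Lambda(\ell)=E+O(\omega(E))$ for
$E=W^{-1}(\ell)$. Since $\ell\le C\Psi(E)E^{-1/2}$, we have
$\log\ell\le C\Psi(E)\log(1/E)$. By \eqref{slope}, increasing $\ell$ by
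$O(\log\ell)$ therefore lowers $W^{-1}(\ell)$ by $O(\omega(E))$. Applying
this at the smaller of the two arguments, we get
\begin{equation}\label{stable}
\Lambda(\ell_t+O(\log\ell_t))=E_t+O(\omega(E_t)).
\end{equation}
Note also that $E_t\ge c\ell_t^{-2}$ and $\ell_t\le\log t+C$.

For the upper bound put $R_t=\lceil\ell_te^{\ell_t}\rceil$. By
Lemma~\ref{LS}(i), the paths that leave $Q_{R_t}$ contribute at most
$e^{-S(R_t)}+e^{-S(-R_t)}\le2e^{-t}$. The other paths contribute at most
$|Q_{R_t}|^{1/2}e^{-t\lambda(Q_{R_t})}$, and
$\lambda(Q_{R_t})\ge\Lambda(\ell_t+4\log\ell_t)$ by Lemma~\ref{LE}. Now use
\eqref{stable} and $\log R_t=o(t\omega(E_t))$.

For the lower bound put $s=t\ell_t^{-3}$ and
$x=\lfloor\ell_t^{-4}e^{\ell_t}\rfloor$. As $G(t)\le G(s)\le\ell_t^3G(t)$,
Lemma~\ref{LS}(ii) with $b=1$ gives $S(x)\wedge S(-x)\le Cs$. We apply
Lemmas~\ref{Llow} and~\ref{LE} on the cheaper side and obtain
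\[
\log u(t,0)\ge-t\Lambda(\ell_t-6\log\ell_t)-Ct/x-Cs-\log(x+1).
\]
The last three terms are $O(t\omega(E_t))$, and \eqref{stable} applies to the
first.
\end{proof}

\subsection{Crossing costs}

\begin{proof}[Proof of Lemma~\ref{Llow}]
Let $J$ be an interval containing $0$ with right endpoint $x-1$. Let
$J_0=J\cap(-\infty,0)$, and let $\tau$ be the exit time from $J$. For
$E<\lambda(J)$, Cramer's rule gives
\begin{equation}\label{det}
g_J(E):=\E_0\bigl[e^{\int_0^\tau(E-V_{X(s)})ds};X(\tau)=x\bigr]
=\kappa(\HH_J-E)^{-1}(0,x-1)=\kappa^x\frac{\det(\HH_{J_0}-E)}{\det(\HH_J-E)}.
\end{equation}
For $J=[0,x)$ this says $g_J(E)=g_J(0)\prod_i(1-E/\lambda_i)^{-1}$, where the
$\lambda_i$ are the eigenvalues of $\HH_J$. So under the normalized weight
defining $g_J(0)$, the time $\tau$ is a sum of independent exponential
variables with rates $\lambda_i$. Restricting to $\tau>t$ and using $V\ge0$,
we get $u(t,0)\ge g_J(0)e^{-t\lambda(J)}$. Finally, the walk hits $-1$ before
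$x$ with probability $x/(x+1)$, and must then return to $0$. Hence
$e^{-S(x)}\le g_J(0)+\frac x{x+1}e^{-S(x)}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{LS}]
For large $s$ we have $-\log\langle(1+V_0/\kappa)^{-1/s}\rangle\ge cG(s)$.
Indeed, the left side is $G(s)+O(1/s)$ if $\langle Y_0\rangle=\infty$, and is
asymptotic to a positive multiple of $1/s$ otherwise. By \eqref{rho} and
Chebyshev's inequality,
\begin{equation}\label{Slower}
\prob(S(x)\le ys)\le e^{y-c|x|G(s)},\qquad y>0 .
\end{equation}
Take $y=1$, $s=\varsigma_k$ and $|x|=\lceil2c^{-1}e^k\log k\rceil$. The
Borel--Cantelli lemma and monotonicity give (i).

In the other direction, for large $s$ and all $x\ge1$,
\begin{equation}\label{Supper}
\prob(Y_1+\dots+Y_x>s)\le CxG(s),\qquad\prob(S(x)>s)\le CxG(s).
\end{equation}
The first bound is Markov's inequality, applied to $1-e^{-\sum Y_y/s}$ if
$\langle Y_0\rangle=\infty$ and to $\sum Y_y$ otherwise. The second follows
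from \eqref{rho}, since $G(s/2)\le2G(s)$ and $G(s)\ge c/s$.

If all $Y_y\le s$ and their sum exceeds $2js$, we can successively cut off
$j$ stretches, each with sum in $(s,2s]$. By the strong Markov property,
\[
\prob(Y_1+\dots+Y_x>2js)\le x\prob(Y_0>s)+(CxG(s))^j .
\]
For $s=\varsigma_k$, $x=\lfloor e^{k+1}k^{-b}\rfloor$ and a fixed $j>1/b$,
this is $O(k^{-b}h_k+k^{-1})$, which is square summable. The two half-lines
are independent. So for all large $k$, one of the two sums
$Y_{\pm1}+\dots+Y_{\pm x}$ is at most $2j\varsigma_k$. Since
$x\le C\varsigma_k$, (ii) follows from \eqref{rho} and monotonicity.
\end{proof}

\subsection{Eigenvalues in long intervals}
Part (i) of the next lemma is the standard IMS localization bound.

\begin{lemma}\label{Lbox}
Let $1\le l<L$ be integers and $E>0$.
\begin{enumerate}
\item[(i)] Every interval $I$ contains an interval $I'$ with $|I'|\le l$ and
$\lambda(I')\le\lambda(I)+\kappa\pi^2l^{-2}$.
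\item[(ii)] $\prob(\lambda([1,L])\le E)\le(L+1)n(E)$.
\item[(iii)] $\prob(\lambda([1,L])>E+\kappa\pi^2l^{-2})\le(1+(L-l)n(E))^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The ground state $\phi$ of $I$ satisfies, for any function $\chi$,
\[
(\chi\phi,(\HH_I-\lambda(I))\chi\phi)
=\kappa\sum_x(\chi(x+1)-\chi(x))^2\phi(x)\phi(x+1).
\]
Sum this over all translates of $\chi(x)=\sin(\pi x/(l+1))\1_{[1,l]}(x)$.
The right sides add up to at most $\kappa\pi^2l^{-2}\|\chi\|_2^2$, and the
numbers $\|\chi\phi\|_2^2$ add up to $\|\chi\|_2^2$. So some translate
provides the required test function.

(ii) Delete every $(L+1)$-st site. What remains is a direct sum of
independent copies of $\HH_{[1,L]}$. Apply Cauchy interlacing and the law of
large numbers.

(iii) Let $T=\min\{x\colon\lambda([1,x])\le E\}$. Delete the site $T$ and
repeat the construction to its right. The remaining operator has no
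eigenvalue $\le E$, so interlacing gives $n(E)\le1/\langle T\rangle$. Let $q$
be the probability in (iii). Each interval of length at most $l$ in
$[1,k(L-l)]$ lies in one of the intervals $i(L-l)+[1,L]$, $0\le i<k$. By (i)
and Harris' inequality, $\prob(T>k(L-l))\ge q^k$. Thus
$\langle T\rangle\ge(L-l)q/(1-q)$, which implies the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{LE}]
Apply Lemma~\ref{Lbox}(iii), with $l=\lfloor\sqrt x\rfloor$ and $L=2l$, to
disjoint subintervals of $[1,x]$. For large $x$ this yields
\begin{equation}\label{long}
\prob(\lambda([1,x])>E+C/x)\le e^{-cxn(E)}\qquad\text{if }n(E)\le x^{-1/2}.
\end{equation}
Along $x=2^k$ and with $\eps/2$ in place of $\eps$, the two claims follow
from Lemma~\ref{Lbox}(ii), \eqref{long} and Borel--Cantelli. Monotonicity in
$x$ fills the gaps.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C}]
Inverting the limit in (H) gives
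$(\alpha_t/t)z(v/\alpha_t^2)\to(A/v)^{1/(1-\gamma)}$ for $v>0$. Since $vz(v)$
is non-increasing, dominated convergence in \eqref{Wz} shows that
\[
t^{-1}\alpha_t^2\,W(\chi/\alpha_t^2)\to
(\widetilde\chi/\chi)^{(1+\gamma)/(2-2\gamma)},\qquad\chi>0 .
\]
Replacing $t$ by $b_t$, we obtain $\alpha_{b_t}^2E_t\to\widetilde\chi$.
\end{proof}

\section{Proofs of Theorems~\ref{T2} and~\ref{T3}}\label{S4}

\subsection{Reduction to a variational problem}
The scale $a_t$ is finer than the error in Proposition~\ref{P1}, so we need a
second statement about $n$.

\begin{proposition}\label{P2}
Under \textup{(D)}, $W$ is regularly varying at zero with index $-1/\beta$.
With $a(E)=\beta E/W(E)$,
\[
\lim_{E\downarrow0}\frac{n(E+xa(E))}{n(E)}=e^x,\qquad x\in\R .
\]
\end{proposition}

Write $\LL_t=\log\ell_t$. Under (D) we have $E_t=\ell_t^{-\beta+o(1)}$. Since
$G(t)\le G(s_t)\le G(t)/a_t$, it follows that $\log r_t=\ell_t-O(\LL_t)$, and
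so $E_t^*\sim E_t$ by \eqref{stable}. The limit in Proposition~\ref{P2} is
locally uniform by monotonicity, and $a(E)\sim a_t$ whenever $E\sim E_t$.
Iterating the limit gives, uniformly in $|y|\le\LL_t^2$,
\begin{equation}\label{local}
\log\bigl(r_t\,n(E_t^*-ya_t)\bigr)=-y+o(1+|y|).
\end{equation}

Suppose instead that $0$ is isolated in the support of $V_0$. Then
\[
\log n(E)=\pi\sqrt{\kappa/E}\,\log F(0)+O(1).
\]
For two-valued potentials this is \cite[Theorem~1.1]{BBW}. In general, the
upper bound follows by comparison with a two-valued potential below $V$. The
lower bound follows by counting the maximal runs of zeros of length at least
$\pi\sqrt{\kappa/E}$. Also $W(E)\sim-\log n(E)$ by \eqref{Wz}. So the
preceding paragraph remains valid, with an additional $O(1)$ in
\eqref{local}. In both cases,
\begin{equation}\label{inverse}
\Lambda(\log r_t+y)=E_t^*-(y+o(\LL_t))a_t\qquad\text{for }y=O(\LL_t).
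\end{equation}

Put $\Xi_t(I)=(E_t^*-\lambda(I))/a_t$. Lemma~\ref{Llow} implies
\begin{equation}\label{varlow}
Z_t\ge\Xi_t([0,x))-S(x)/s_t-o(1)\qquad\text{uniformly in }1\le x\le R_t,
\end{equation}
and likewise to the left of the origin. There is a matching upper bound.

\begin{lemma}\label{Lup}
Under the assumptions of Theorem~\ref{T3}, fix $\eps\in(0,\frac12)$. Almost
surely, for all large $t$,
\[
Z_t\le\max\bigl\{\Xi_t(I)-(1-\eps)S(I)/s_t\colon I\text{ an interval},\
0\in I\subset Q_{R_t}\bigr\}+\eps .
\]
\end{lemma}

\begin{proof}
Let $u_I$ be the contribution to $u(t,0)$ of the paths whose range up to time
$t$ is $I$. Put $E=(1-\ell_t^{-2})\min\{\lambda(I),2E_t\}$. We claim that
\begin{equation}\label{uI}
u_I\le|I|^{1/2}\exp\bigl\{-tE-S(I)+C|I|\sqrt{E_t}\,\LL_t\bigr\}.
\end{equation}
This is clear for $I=\{0\}$. Otherwise we may assume by symmetry that
$S(I)=S(x)$, where $x=\max I>0$. Let $J=I\setminus\{x\}$. After $\tau_x$,
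staying in $I$ until time $t$ has weight at most
$|I|^{1/2}e^{-E(t-\tau_x)}$. Thus $u_I\le|I|^{1/2}e^{-tE}g_J(E)$. The
numerator in \eqref{det} is at most its value at $E=0$, and
$g_J(0)\le e^{-S(x)}$. Therefore
\[
g_J(E)\le e^{-S(x)}\prod_i(1-E/\lambda_i)^{-1},
\]
where $\lambda_1<\lambda_2<\dots$ are the eigenvalues of $\HH_J$. Comparison
with $V=0$ gives $\lambda_i\ge4\kappa i^2/|I|^2$. Let
$i_0=|I|\sqrt{E/(2\kappa)}$. Each factor with $i\le i_0$ is at most
$\ell_t^2$. Each factor with $i>i_0$ is at most $\exp(i_0^2/i^2)$, and the
product of these is at most $e^{2i_0}$. This proves \eqref{uI}.

By \eqref{rho} and the law of large numbers,
$\sup_{I\ni0}|I|/(1+S(I))<\infty$ almost surely. Since
$\sqrt{E_t}\,\LL_t\to0$, the last term in \eqref{uI} is eventually at most
$\eps(1+S(I))$ for all $I$. The intervals $I\subset Q_{R_t}$ with
$\lambda(I)>2E_t$ and the paths leaving $Q_{R_t}$ together contribute at most
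$e^{-(2-o(1))tE_t}$. This is $o(u(t,0))$ by Theorem~\ref{T1}. For the other
intervals, $tE=t\lambda(I)-o(s_t)$. Summing over them and using
$\log R_t=o(s_t)$ gives the lemma.
\end{proof}

\subsection{The limit law}

\begin{proof}[Proof of Theorem~\ref{T2}]
We drop the index $t$ from $r$, $s$ and $\Xi$. Fix $h,\eps\in(0,\frac12)$ and
a large $J\in\N$. Put $L=\lfloor r^{1/2}\rfloor$, $l=\lfloor r^{1/4}\rfloor$
and $m=L\lfloor hr/L\rfloor$. We call the intervals $((i-1)L,iL]$, $i\ge1$,
and their mirror images \emph{blocks}. As $l^{-2}=o(a_t)$, Lemma~\ref{Lbox}
and \eqref{local} show that a block $B$ satisfies
\begin{equation}\label{block}
\prob(\Xi(B)>y)\sim e^{-y}L/r,\qquad y\in\R .
\end{equation}
For $1\le j\le J$, let $M_j$ be the maximum of $\Xi(B)$ over the blocks in
$((j-1)m,jm]$. Let $S_j=S(jm+1)/s$ and $S_0=0$. Define $M_j'$ and $S_j'$ in
the same way on the negative half-line.

\emph{Step 1: joint convergence.} Let $\mathcal S$ be the subordinator with
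$\mathbf Ee^{-q\mathcal S(v)}=e^{-vq^\zeta}$ for $q>0$. For $\zeta=0$ it
jumps from $0$ to $\infty$ at a standard exponential time. Let $\Gamma_j$ be
i.i.d.\ and independent of $\mathcal S$, with
$\mathbf P(\Gamma_j\le y)=\exp(-he^{-y})$. We claim that $(M_j,S_j)_{j\le J}$
and $(M_j',S_j')_{j\le J}$ converge jointly, in $(\R\times[0,\infty])^J$, to
two independent copies of $(\Gamma_j,\mathcal S(jh))_{j\le J}$.

If $\langle Y_0\rangle<\infty$, then $S_j,S_j'\to jh$ by the ergodic theorem,
and \eqref{block} suffices. Otherwise $r=o(s)$, so by \eqref{rho} we may
replace $S_j$ by $(Y_1+\dots+Y_{jm})/s$, and similarly for $S_j'$. For a
block $B$ let $f=\exp(-q\sum_{x\in B}Y_x/s)$ and $g=\1\{\Xi(B)\le y\}$. Then
$\langle1-f\rangle=1-e^{-LG(s/q)}\sim q^\zeta L/r$. Since $1-f$ is increasing
and $1-g$ is decreasing in $V$, Harris' inequality gives
$\langle(1-f)(1-g)\rangle=O(L^2/r^2)$. Hence
\[
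\langle fg\rangle^{m/L}\to\exp(-hq^\zeta-he^{-y}).
\]
The blocks are independent, so the claim follows from the continuity theorem
for Laplace transforms.

\emph{Step 2: long intervals.} Let $k_0=\lfloor\log_2(Jh)\rfloor-1$, with $J$
so large that $k_0\ge|w|+1$. Consider the event that
$S(\pm\lceil2^kr\rceil)>4ks$ and $\Xi(Q_{2^{k+1}r})\le k$ for all $k\ge k_0$
with $2^kr\le R_t$. These $k$ are $O(\LL_t)$. By \eqref{Slower},
Lemma~\ref{Lbox}(ii) and \eqref{local}, for large $t$ the event fails with
probability at most
\[
\eta(k_0)=C\sum_{k\ge k_0}\bigl(e^{4k-c2^k}+2^ke^{-0.9k}\bigr),
\]
which tends to zero as $k_0\to\infty$. On the event, each
$I\not\subset Q_{Jm}$ contributes at most $-k_0\le w-1$ to the maximum in
Lemma~\ref{Lup}.

\emph{Step 3: short intervals.} Consider the intervals $[iL-l,iL+l]$ with
$|iL|\le Jm$. By Lemma~\ref{Lbox}(ii), with probability $1-O(l/L)$ all of
them have $\Xi\le w-2$. Suppose this is so, and let $0\in I\subset Q_{Jm}$
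with $\Xi(I)>w-1$. The interval $I'$ of Lemma~\ref{Lbox}(i) has
$\Xi(I')\ge\Xi(I)-\eps>w-2$. It thus contains no multiple of $L$, and so lies
in a block. If that block is in $((j-1)m,jm]$, then $\Xi(I)\le M_j+\eps$ and
$S(I)\ge sS_{j-1}$. The same holds on the left with primes.

\emph{Step 4: conclusion.} By Lemma~\ref{Lup} and Steps 2 and 3, outside an
event of probability $\eta(k_0)+o(1)$, we have $Z_t\le w$ as soon as
$M_j-(1-\eps)S_{j-1}\le w-2\eps$ for all $j$ on both sides. By
\eqref{varlow}, $Z_t\le w$ implies $M_j-S_j\le w+\eps$ for all $j$ on both
sides. By Step 1, all limit points of $\prob(Z_t\le w)$ therefore lie between
\[
\Bigl(\mathbf E\exp\Bigl\{-he^{2\eps-w}\sum_{j=0}^{J-1}
e^{-(1-\eps)\mathcal S(jh)}\Bigr\}\Bigr)^2-\eta(k_0)
\]
and
\[
\Bigl(\mathbf E\exp\Bigl\{-he^{-\eps-w}\sum_{j=1}^Je^{-\mathcal S(jh)}
\Bigr\}\Bigr)^2 .
\]
Let $\eps\downarrow0$, $J\to\infty$ and $h\downarrow0$, in this order. Since
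$\mathcal S$ is monotone, both bounds tend to
$(\mathbf E\exp\{-e^{-w}\mathcal I\})^2$, where
$\mathcal I=\int_0^\infty e^{-\mathcal S(v)}dv$. For $\zeta=0$, $\mathcal I$
is standard exponential. For $\zeta>0$ we use the known moment formula for
exponential functionals, see \cite{BY}:
\[
\mathbf E\,\mathcal I^k=k!\int_{0=v_0<v_1<\dots<v_k}\prod_{i=1}^k
e^{-(v_i-v_{i-1})(k-i+1)^\zeta}\,dv_1\cdots dv_k=(k!)^{1-\zeta}.
\]
Expanding the exponential gives the stated series, which converges
absolutely.
\end{proof}

\subsection{The law of the iterated logarithm}

\begin{proof}[Proof of Theorem~\ref{T3}]
Let $\eps>0$ be small. Lemma~\ref{LE} and \eqref{inverse} give
$\Xi_t(Q_{R_t})\le C\LL_t$ eventually. So by Lemma~\ref{Lup}, almost surely
for large $t$ and all $x\ge1$,
\begin{equation}\label{wall}
S(x)\wedge S(-x)\ge s_t\LL_t^2\quad\Longrightarrow\quad
Z_t\le\max\{\Xi_t(Q_x),-\LL_t\}+1 .
\end{equation}

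\emph{The upper limit is at most $1$.} Let $x=\lceil r_t\LL_t^4\rceil$. Since
$1/G(s_t\LL_t^2)\le r_t\LL_t^2$, the hypothesis of \eqref{wall} holds by
Lemma~\ref{LS}(i). Lemma~\ref{LE} and \eqref{inverse} give
$\Xi_t(Q_x)\le(1+\eps+o(1))\LL_t$, as required. In addition,
Lemma~\ref{Lbox}(ii) and \eqref{local} give
$\prob(\Xi_t(Q_x)>\eps\LL_t/2)\to0$. Hence $\prob(Z_t>\eps\LL_t)\to0$, and so
$\liminf Z_t/\LL_t\le0$ almost surely.

\emph{The upper limit is at least $1$.} By continuity we can choose
$t_k\to\infty$ with $r_{t_k}=e^k$. Then $\LL_{t_k}\sim\log k$. Put
$x_k=\lfloor e^kk^{-2\eps}\rfloor$ and
\[
A_k=\{\Xi_{t_k}([x_{k-1},x_k))\ge(1-3\eps)\log k\},\qquad
B_k=\{S(x_k)>s_{t_k}\}.
\]
The $A_k$ are independent, and $\prob(A_k)=k^{-1+\eps+o(1)}$ by
Lemma~\ref{Lbox}(ii), \eqref{long} and \eqref{local}. By Harris' inequality
and \eqref{Supper}, $\prob(A_k\cap B_k)\le k^{-1-\eps+o(1)}$. So
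$A_k\setminus B_k$ occurs infinitely often. On this event \eqref{varlow}
gives $Z_{t_k}\ge(1-3\eps)\log k-2$.

\emph{The lower limit is at least $-\sigma$.} Let $b>\sigma$ and
$x=\lfloor r_t(\log r_t)^{-b}\rfloor$. By Lemma~\ref{LS}(ii), one of
$S(\pm x)$ is at most $C_bs_t$. On that side, \eqref{varlow}, Lemma~\ref{LE}
and \eqref{inverse} give $Z_t\ge-(b+\eps+o(1))\LL_t$.

\emph{The lower limit is at most $-\sigma$.} The case $\sigma=0$ was settled
above. Otherwise let $b=\sigma-\eps>0$ and $x_k=\lfloor e^kk^{-b}\rfloor$.
Now let $B_k$ be the event that $[x_{k-1},x_k)$ and its mirror image each
contain a site $y$ with $Y_y>\varsigma_k$, and let
\[
A_k=\{\lambda(Q_{x_k})\le\Lambda(\log x_k+3\eps\log k)\}.
\]
The $B_k$ are independent, and $\prob(B_k)\asymp k^{-2b}h_k^2$ is not
summable. By Harris' inequality and Lemma~\ref{Lbox}(ii),
$\prob(A_k\cap B_k)\le Ck^{-2\sigma-\eps}h_k^2$, which is summable. So
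$B_k\setminus A_k$ occurs infinitely often. Choose $t=t_k\to\infty$ with
$2s_t\LL_t^2=\varsigma_k$. Then $r_t\le e^k\le2r_t\LL_t^2$ and
$\LL_t\sim\log k$. On $B_k\setminus A_k$, the hypothesis of \eqref{wall}
holds at $x_k$ by \eqref{rho}, and \eqref{inverse} yields
$Z_t\le(-\sigma+4\eps+o(1))\LL_t$.
\end{proof}

\section{Proofs of Propositions~\ref{P1} and~\ref{P2}}\label{S5}

Both $n(E)$ and $W(E)$ are unchanged if $(\kappa,V,E)$ is replaced by
$(1,V/\kappa,E/\kappa)$. We therefore take $\kappa=1$, and $E$ is always
small. The only lemma used in this section is Lemma~\ref{Lbox}.

Let $\psi$ solve $(-\Delta+V)\psi=E\psi$ with $\psi(0)=0$ and $\psi(1)=1$.
The ratios $q_x=\psi(x+1)/\psi(x)$ form the Riccati chain at energy $E$,
\begin{equation}\label{ricc}
q_0=\infty,\qquad q_x=2-E+V_x-1/q_{x-1}.
\end{equation}
We run it until $T=\inf\{x\colon q_x\le1\}$, which corresponds to one half of
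a well. Since $z(E+y^2)\le\Psi(E)/(E+y^2)$,
\begin{equation}\label{errint}
\int_0^2y\,z(E+y^2)\,dy+\int_{1/4}^\infty z(E+y^2)\,dy\le C\Psi(E)\log(1/E).
\end{equation}

\subsection{The upper bound on $n$}

\begin{proof}[Proof of Proposition~\ref{P1}, first inequality]
The function $D(q)=(2-E-q)^{-1}-q$ is positive and increasing on
$[1-E,\frac32]$. Put $\Phi(q)=\int_q^{3/2}z(D(y))\,dy$ for
$1\le q\le\frac32$, and $\Phi(q)=0$ for $q>\frac32$. This function is convex.
We claim that
\begin{equation}\label{super}
\prob(T>x,\ q_x\le q)\le e^{-\Phi(q)},\qquad x\ge0,\ q>1 .
\end{equation}
This is trivial if $x=0$ or $q\ge\frac32$. Otherwise, on the event in
question, $1>1/q_{x-1}\ge2-E-(q-V_x)>0$. So $q-V_x>1-E$ and
\[
1<q_{x-1}\le q-V_x+D(q-V_x)\le q':=q+D(q)-V_x .
\]
By induction on $x$, convexity and \eqref{tilt}, the probability is at most
\[
\bigl\langle e^{-\Phi(q')};\,q'>1\bigr\rangle\le
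e^{-\Phi(q)}\bigl\langle e^{z(D(q))(D(q)-V_x)}\bigr\rangle=e^{-\Phi(q)} .
\]

Suppose that $\lambda([1,L])\le E$, and let the ground state $\phi$ be
maximal at $x_0$. Its ratios satisfy \eqref{ricc} at energy $\lambda([1,L])$,
so they dominate $q_x$ up to time $T\wedge x_0$. Hence $T\le x_0$. In the
same way, the chain run leftwards from $L$ stops at a site $\ge x_0$. One
step before stopping, each chain is at most $1/(1-E)\le1+2E$, and up to those
steps the two chains use disjoint sites. Summing \eqref{super} over the two
times gives
\begin{equation}\label{twohalves}
\prob(\lambda([1,L])\le E)\le L^2e^{-2\Phi(1+2E)} .
\end{equation}

It remains to compare $\Phi$ with $W$. For $0\le y\le\frac14$, using
$Ey\le E^{3/2}+y^3$,
\[
D(1+2E+y)=E+\frac{(y+3E)^2}{1-y-3E}\le E_1+(y+Cy^2)^2,\qquad E_1=E+CE^{3/2}.
\]
Let $E_2=E+K\omega(E)$ and $\bar z(v)=\min\{\Psi(v),\Psi(E_2)\}/v\le z(v)$.
Define $\bar W$ from $\bar z$ by \eqref{Wz}. Then $\bar W(E_2)=W(E_2)$, and
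\eqref{slope} and \eqref{errint} apply to $\bar z$ as well. The substitution
$x=y+Cy^2$ gives
\begin{align*}
2\Phi(1+2E)&\ge2\int_0^{1/4}\bar z(E_1+x^2)(1-2Cx)\,dx
\ge\bar W(E_1)-C'\Psi(E_2)\log(1/E)\\
&\ge W(E_2)+(K-C')\Psi(E_2)\log(1/E),
\end{align*}
where $C'$ does not depend on $K$. Take $l=\lceil1/E\rceil$, $L=2l$ and $K$
large. Since $\Psi(E_2)\ge c$, the right side of \eqref{twohalves} is at most
$\frac12e^{-W(E_2)}$. Lemma~\ref{Lbox}(iii) now gives
$n(E-\pi^2E^2)\le e^{-W(E_2)}$. Enlarging $K$ yields the claim.
\end{proof}

\subsection{The lower bound on $n$}

\begin{proof}[Proof of Proposition~\ref{P1}, second inequality]
This time run the chain at energy $E+E^2$. With $d(q)=E+(q-1)^2/q$, the
recursion reads $q_{x+1}=q_x-d(q_x)-E^2+V_{x+1}$. Put
\[
\hat z(q)=\max\{z(d(q\vee1)),1\},\qquad
\widehat\Phi(q)=-\int_1^q\hat z(y)\,dy,\qquad q\in\R .
\]
The function $\widehat\Phi$ is convex. Hence, for $1\le x<T$,
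\[
\widehat\Phi(q_{x+1})-\widehat\Phi(q_x)\ge E^2+\hat z(q_x)(d(q_x)-V_{x+1}).
\]
By \eqref{tilt}, $\exp\{\widehat\Phi(q_{x\wedge T})-E^2(x\wedge T)\}$,
$x\ge1$, is a submartingale. We have $\widehat\Phi(q_x)\le0$ for $x<T$, and
$\widehat\Phi(q_T)\le2\Psi(E)$ because $q_T\ge1-2E$. Also $q_1\le3$ if
$V_1\le1$. Comparing the expectations at times $1$ and $L$, we find
\[
F(1)\,e^{\widehat\Phi(3)-1}\le e^{2\Psi(E)}\prob(T\le L)+e^{-E^2L}.
\]
The substitution $x=y/\sqrt{1+y}$, for which $dy\le(1+Cx)\,dx$ on $[0,2]$,
and \eqref{errint} give
\[
-\widehat\Phi(3)\le2+\int_0^2z\Bigl(E+\frac{y^2}{1+y}\Bigr)dy
\le\tfrac12W(E)+C\Psi(E)\log(1/E).
\]
The right side is $O(\Psi(E)E^{-1/2})$. So for $L=\lceil\Psi(E)E^{-3}\rceil$
the term $e^{-E^2L}$ is negligible. As $\log L\le C\Psi(E)\log(1/E)$, there
is $x\le L$ with
\[
\prob(T=x)\ge\exp\{-\tfrac12W(E)-C\Psi(E)\log(1/E)\}.
\]

Suppose that the chain run rightwards from $1$ and the chain run leftwards
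from $2x$ both stop after exactly $x$ steps. These two events are
independent. Normalize the two solutions to equal $1$ at $x$ and at $x+1$,
respectively, and join them to a positive function $f$ on $[1,2x]$. Then
$(\HH_{[1,2x]}-E-E^2)f$ vanishes except at $x$ and $x+1$, where it equals the
respective value of $q_T-1\le0$. So $\lambda([1,2x])\le E+E^2$. By
Lemma~\ref{Lbox}(ii) and \eqref{slope},
\[
-\log n(E+E^2)\le W(E)+C\Psi(E)\log(1/E)\le W(E-K\omega(E))
\]
for large $K$. Enlarging $K$ yields the claim.
\end{proof}

\subsection{Local behavior of $n$}
We compare nearby energies by slightly rescaling the potential inside a well.
The logarithmic asymptotics of $n$ turn out to determine both the resulting
change of the eigenvalue and the change of probability. For Bernoulli
obstacles, eigenvalue tails were compared by modifying the environment in
\cite{DFSX}.

\begin{proof}[Proof of Proposition~\ref{P2}]
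Write $a=a(E)$. Let $N=\pi\theta/\sqrt E$ in case (a) and $N=pW(E)$ in case
(b), and let $U=aN$.

\emph{Step 1: logarithmic asymptotics.} Let $n_h$ be the integrated density
of states for the potential $e^hV$. We claim that, for fixed small $h,x$,
\begin{equation}\label{LD}
-\log n_h(E+xU)=W(E)+N\bigl(h-x+O(h^2+x^2)+o(1)\bigr).
\end{equation}
By \eqref{Wz}, the function $W$ belonging to $e^hV$ is
$W_h(E)=e^{-h/2}W(e^{-h}E)$.

In case (b), $\varphi$ is regularly varying with index $-p$. By de Bruijn's
Tauberian theorem \cite[Theorem~4.12.9]{BGT}, $-H$ is regularly varying with
index $p/(1+p)$. So $z$ has index $-1-p$. By dominated convergence in
\eqref{Wz}, $W$ has index $-p-\frac12=-1/\beta$. Therefore
$W_h(E+xU)\sim e^{ph}(1+p\beta x)^{-1/\beta}W(E)$.

In case (a), $F$ is regularly varying with index $\theta$. Karamata's
Tauberian theorem \cite[Section~1.7]{BGT} gives
$e^{H(z)}\sim\Gamma(1+\theta)F(1/z)$. So $z$ has index $-1$,
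$\Psi(v)\sim\theta\log(1/v)$, and $\Psi(e^{-h}v)-\Psi(v)\to\theta h$. By
dominated convergence, $\mathcal A(E)=\sqrt E\,W(E)$ satisfies
$\mathcal A(E)\sim\pi\theta\log(1/E)$ and
$\mathcal A(e^{-h}E)-\mathcal A(E)\to\pi\theta h$. The last limit is locally
uniform by monotonicity. In particular $W$ has index $-\frac12$. Since
$U=2EN/W(E)=o(E)$, we get
\[
W_h(E+xU)=(E+xU)^{-1/2}\mathcal A(e^{-h}(E+xU))=W(E)+N(h-x+o(1)).
\]

In both cases,
\[
U\ge cE/\log(1/E),\qquad N\ge cE^{-1/2},\qquad
cW(E)/\log(1/E)\le N\le CW(E).
\]
In particular $\omega(E)=o(U)$. So Proposition~\ref{P1}, applied to $e^hV$,
gives \eqref{LD}.

\emph{Step 2: the potential energy.} Let $l=\lceil1/a\rceil$, $L=l^2$ and
$E'=E+\pi^2l^{-2}=E+o(a)$. Note that $L$ is at most a power of $1/E$. Write
$\lambda(V)$ and $\phi$ for the smallest eigenvalue and the ground state in
$[1,L]$, and let $\Omega=\{\lambda(V)\le E'\}$. By Lemma~\ref{Lbox}(iii),
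\begin{equation}\label{Omega}
\prob(\Omega)\ge(1-o(1))\,L\,n(E)\ge e^{-W(E)-o(N)} .
\end{equation}
Call an event \emph{negligible} if its conditional probability given $\Omega$
tends to zero.

Let $\mathcal U=\sum_xV_x\phi(x)^2$. Testing with $\phi$ gives
$\lambda(e^hV)\le\lambda(V)+(e^h-1)\mathcal U$. Fix $\delta\in(0,1)$. Use
this inequality with $h>0$ on $\Omega\cap\{\mathcal U\le(1-\delta)U\}$, and
with $h<0$ on $\Omega\cap\{\mathcal U\ge(1+\delta)U\}$. By
Lemma~\ref{Lbox}(ii) and \eqref{LD}, each of these events has probability at
most
\begin{equation}\label{negl}
\exp\{-W(E)-N(\delta|h|-Ch^2-o(1))\}.
\end{equation}
Taking $|h|$ small shows that both are negligible.

\emph{Step 3: the sites that carry this energy.} On $\Omega$ we have
\begin{equation}\label{Vphi}
\|V\phi\|_2^2\le CE^{3/2}.
\end{equation}
To see this, note that $(-\Delta+E)\phi+V\phi\le3E\phi$ on all of $\Z$. The
operator $\mathcal G=(-\Delta+E)^{-1}$ has a positive kernel and norm $1/E$.
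So $0\le\mathcal G(V\phi)\le3E\mathcal G\phi$, and
\[
9\ge\|\mathcal G(V\phi)\|_2^2\ge\mathcal G^2(0,0)\,\|V\phi\|_2^2 .
\]
Here $\mathcal G^2(0,0)=\frac1{2\pi}\int_{-\pi}^\pi(2-2\cos k+E)^{-2}dk\ge
cE^{-3/2}$, which proves \eqref{Vphi}.

Call a site of $[1,L]$ \emph{low} if $V_x<v_1:=E^{1/4}$. As $F(v_1)\le E^c$,
we can fix $j$, independent of $E$, with $LF(v_1)^j\le E$. Let $\mathcal R$
be the union of all runs of at least $j$ consecutive low sites. If
$|\mathcal R|\ge2jk$, then there are $k$ disjoint runs of length $j$, and
this has probability at most $E^k$. Taking $k=\lceil2W(E)/\log(1/E)\rceil$
shows that $\{|\mathcal R|>CN\}$ is negligible for large $C$.

Let $\mathcal R'=\{x\in\mathcal R\colon V_x<E^{1/3}\}$. On $\Omega$,
\begin{equation}\label{off}
\sum_{x\notin\mathcal R'}V_x\phi(x)^2\le CE^{7/6}=o(U).
\end{equation}
Indeed, the sites with $V_x\ge E^{1/3}$ contribute at most $CE^{7/6}$ by
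\eqref{Vphi}. Also by \eqref{Vphi}, $\phi^2$ has mass $O(E)$ on the sites of
$\Z$ that are not low. Every low site outside $\mathcal R$ is within distance
$j$ of such a site, and $\sum_x(\phi(x+1)-\phi(x))^2\le E'$. So the low sites
outside $\mathcal R$ also carry mass $O(E)$, and they contribute
$O(E^{5/4})$.

Letting $\delta\downarrow0$ slowly in Step 2, we obtain an event
$\Omega'\subset\Omega$, with $\Omega\setminus\Omega'$ negligible, on which
$|\mathcal R|\le CN$ and $\mathcal U=(1+o(1))U$ uniformly.

\emph{Step 4: change of variables.} Condition on the set of low sites and on
the potential outside $\mathcal R$. Then the variables
$\eta_x=\varphi(V_x)-\varphi(v_1)$, $x\in\mathcal R$, are independent and
standard exponential. Let $b(\eta)=\eta\wedge\theta$ in case (a) and
$b(\eta)=p\eta$ in case (b). For small $|h|$, let $\Theta_h$ be the map on
potentials that replaces $\eta_x$ by $\eta_x+hb(\eta_x)$ for every
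$x\in\mathcal R$. It is a bijection that preserves the set of low sites. Put
$\Sigma=\sum_{x\in\mathcal R}(b(\eta_x)-b'(\eta_x))$. For any event
$A\subset\Omega'$,
\begin{equation}\label{jac}
\prob(\Theta_hA)=\Bigl\langle\1_A\prod_{x\in\mathcal R}(1+hb'(\eta_x))
e^{-hb(\eta_x)}\Bigr\rangle\ge e^{-Ch^2N}\langle\1_Ae^{-h\Sigma}\rangle .
\end{equation}

By (D) and the mean value theorem, for $x\in\mathcal R$ the map $\Theta_h$
changes $\log V_x$ by
\[
-(1+o(1))\frac{hb(\eta_x)}\theta\ \text{ in case (a)},\qquad
-\frac{1+o(1)}p\log\Bigl(1+\frac{hp\eta_x}{\varphi(V_x)}\Bigr)\
\text{ in case (b)}.
\]
Here $o(1)$ is uniform in $x$, $V$ and $h$. The change is $O(|h|)$ on
$\mathcal R$. On $\mathcal R'$ we have $b(\eta_x)=\theta$ in case (a) and
$\eta_x/\varphi(V_x)\to1$ in case (b), so there the change is
$-h+O(h^2)+o(1)|h|$. We test $\lambda(\Theta_hV)$ with $\phi$ and use
\eqref{off}. Together with \eqref{jac} and Lemma~\ref{Lbox}(ii), this gives
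\begin{equation}\label{key}
\langle\1_Ae^{-h\Sigma}\rangle\le e^{Ch^2N}(L+1)\,
n\bigl(E'-hU+(Ch^2+o(1)|h|)U\bigr),\qquad A\subset\Omega'.
\end{equation}

\emph{Step 5: conclusion.} First use \eqref{key} with $h$ fixed. Take $h>0$
for $A=\Omega'\cap\{\Sigma\le(1-\delta)N\}$, and $h<0$ for
$A=\Omega'\cap\{\Sigma\ge(1+\delta)N\}$. By \eqref{LD}, $\prob(A)$ is again
bounded by \eqref{negl}. So there is $A\subset\Omega'$, with
$\Omega\setminus A$ negligible, on which $\Sigma=(1+o(1))N$ uniformly.

Now use \eqref{key} with this $A$ and $h=-x/N$. By \eqref{Omega},
\[
(e^x-o(1))\,n(E)\le n\bigl(E+(x+o(1))a\bigr).
\]
Since $x$ is arbitrary and $n$ is monotone,
$\liminf n(E+xa(E))/n(E)\ge e^x$ for every real $x$. For the converse, put
$\widetilde E=E+xa(E)$ and let $x'>x$. As $a(\widetilde E)\sim a(E)$,
eventually $\widetilde E-x'a(\widetilde E)\le E$. The bound just proved,
applied at $\widetilde E$, gives $n(E)\ge(e^{-x'}-o(1))\,n(\widetilde E)$.
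Letting $x'\downarrow x$ completes the proof.
\end{proof}

\end{document}
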